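\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{sin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\scal}[1]{\langle #1\rangle}

\title[Stability of doubly nonlinear inclusions]{A short proof of the stability theorem for doubly nonlinear differential inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
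We give a short proof of the theorem of Roche, Rossi, and Stefanelli on the stability of doubly nonlinear inclusions with nonconvex energies under graph convergence of maximal monotone operators. The weak limit of the forces is identified by Mazur's lemma. The regular and the singular part of the dissipation are both estimated by observing that one scalar function of time is nondecreasing. No Young measures, measurable selections, $\Gamma$-convergence, or blow-up arguments are used. We also show that the chain rule assumed in the theorem follows from its other hypotheses.
\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this note is the limit as $n\to\infty$ in the inclusions
\begin{equation}\label{eq:dne}
\alpha_n(\dot u_n(t))+\partial\cE_t(u_n(t))\ni0\quad\text{in }X^*\qquad\text{for a.a. }t\in(0,T).
\end{equation}
The Banach space $X$ is reflexive, and the maximal monotone operators $\alpha_n:X\rightrightarrows X^*$ converge in the sense of graphs to an operator $\alpha$. The symbol $\partial\cE_t$ stands for the Fr\'echet subdifferential of a time-dependent energy, which may be nonsmooth and nonconvex. The operators $\alpha_n$ need not have potentials, and their coercivity may give no more than an $L^1$ bound on the velocities. This is the case in the vanishing viscosity approximation of rate-independent systems \cite{MRS12}. The limit curve may therefore jump.

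When $\alpha_n$ has a convex potential and is of viscous type, convergence results for convex energies are due to {\sc Aizicovici \& Yan} \cite{AY} and {\sc Stefanelli} \cite{Ste}. Nonconvex energies were treated by {\sc Mielke, Rossi, \& Savar\'e} \cite{MRS13}. {\sc Visintin} \cite{Vis} studied the stability of monotone equations by means of the convex function $f_\alpha$ which {\sc Fitzpatrick} \cite{Fit} associated with a monotone operator. The general case of \eqref{eq:dne} was settled by {\sc Roche, Rossi, \& Stefanelli} \cite[Thm.~4.5]{RRS}. They proved that a subsequence of $(u_n)$ converges to a $BV$ curve $u$, that the absolutely continuous part of $\rd u$ solves the limit inclusion, and that an energy inequality controls the singular part as well.

Their proof describes the limit of the forces $\xi_n\in\partial\cE_t(u_n)$ by a Young measure for the weak topology. It bounds the dissipation from below by two blow-up arguments, which use recovery sequences for the convex conjugates of the functions $f_{\alpha_n}$. It then extends the chain rule to Young measures, and finally produces a limit force by measurable selection. The treatment of the forces comes from \cite{RS,MRS13} and is also used in later work, for instance in \cite{BEM}. We know of no other proof of the theorem in its full generality.

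\medskip
\paragraph{\bf Our result.}
We prove the full statement of \cite[Thm.~4.5]{RRS}, which is Theorem~\ref{thm:main} below, without any of these constructions. Two observations take their place.

First, the Fr\'echet subdifferential has closed convex values. By Mazur's lemma, the weak limit $\xi$ of $(\xi_n)$ therefore lies in $\partial\cE_t(u(t))$ for almost all $t$. Nothing has to be selected, and the chain rule can be applied to $\xi$ directly.

Second, let $W(t)$ be the limit of the energies dissipated on $[0,t]$. Monotonicity and graph convergence show at once that, for each $(x,y)$ in the graph of $\alpha$,
\begin{equation}\label{eq:Phi}
\Phi(t):=W(t)-\scal{y,u(t)}+\int_0^t\scal{\xi(s)+y,x}\dd s\qquad\text{is nondecreasing.}
\end{equation}
Thus $\rd\Phi$ has a nonnegative density with respect to the Lebesgue measure, and with respect to the variation of the singular part of $\rd u$. Taking the supremum over $(x,y)$ in these two inequalities yields the two dissipation terms of the theorem.

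We obtain slightly more than \cite{RRS}: the limit force is the weak limit of the approximating forces, and $X$ need not be separable. A separate short argument (Proposition~\ref{prop:chain}) shows that the chain rule hypothesis of the theorem can be deleted.

The ingredients have well-known origins. Testing against a fixed point of a monotone graph is the device of {\sc Minty} \cite{Min}, see also \cite{Bre}. Lemma~\ref{lem:closure}, which locates the weak limit, is a lower closure result of the kind found in \cite{Art,Ces,Yan,BH}; we include its proof. Weak limits of Fr\'echet subgradients have been identified before as barycenters of Young measures, following \cite{RS}; see \cite[Lemma~A.2]{GH} and \cite[Sec.~4.4.3]{MRSt}. The a priori estimates and the concluding comparison with the chain rule are those of \cite{MRS13,RRS}. No result of \cite{RRS} is used.

\medskip
\paragraph{\bf Structure of the paper.}
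Section~\ref{s:fitz} proves the few properties of $f_\alpha$ that we need. Section~\ref{s:setup} fixes the notation and the hypotheses on the energy. The results are stated in Section~\ref{s:main}, and Theorem~\ref{thm:main} is proved in Section~\ref{s:proof}. The closure lemma is in Appendix~\ref{s:app}.

\section{\bf The Fitzpatrick function}\label{s:fitz}

Throughout, $X$ is a real reflexive Banach space, and operators $X\rightrightarrows X^*$ are identified with their graphs. For a maximal monotone $\alpha$, the \emph{Fitzpatrick function} and its \emph{recession function} are defined on $X\times X^*$ by
\begin{align}
f_\alpha(v,w)&:=\sup_{(x,y)\in\alpha}\big\{\scal{y,v}+\scal{w-y,x}\big\},\label{eq:fitz}\\
f_\alpha^\infty(v,w)&:=\sup\big\{f_\alpha(v'+v,w'+w)-f_\alpha(v',w')\,:\ f_\alpha(v',w')<\infty\big\}.\notag
\end{align}
Property \eqref{eq:repr} below is due to Fitzpatrick \cite{Fit}.

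\begin{lemma}\label{lem:fitz}
Let $\alpha$ be maximal monotone with $0\in\alpha(0)$. Then $f_\alpha$ and $f_\alpha^\infty$ are nonnegative and lower semicontinuous, and for all $(v,w)\in X\times X^*$
\begin{gather}
f_\alpha(v,w)\ge\scal{w,v},\quad\text{with equality if and only if }w\in\alpha(v),\label{eq:repr}\\
f_\alpha^\infty(v,0)\le\sup_{(x,y)\in\alpha}\scal{y,v}.\label{eq:rec}
\end{gather}
\end{lemma}

\begin{proof}
We have $\scal{w,v}-f_\alpha(v,w)=\inf_{(x,y)\in\alpha}\scal{w-y,v-x}$. This infimum is zero if $(v,w)\in\alpha$, by monotonicity, and negative otherwise, by maximality. This proves \eqref{eq:repr}. Replacing $(v',w')$ by $(v'+v,w')$ adds $\scal{y,v}$ to the expression in braces in \eqref{eq:fitz}, whence \eqref{eq:rec}. The choice $(x,y)=(0,0)$ gives $f_\alpha\ge0$, and $f_\alpha(0,0)=0$ gives $f_\alpha^\infty\ge f_\alpha$. Finally, suprema of lower semicontinuous functions are lower semicontinuous.
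\end{proof}

\section{\bf Setup and preliminaries}\label{s:setup}

\subsection{Measures and $BV$ functions}
Let $\lambda$ be a finite positive Borel measure on $(0,T)$, and let $m$ be a measure of bounded variation with values in $\R$ or in $X$. We write $\rd m/\rd\lambda$ for the density of the $\lambda$-absolutely continuous part of $m$. It exists as a Bochner integrable function, because reflexive spaces have the Radon--Nikod\'ym property \cite{DU}. It depends linearly on $m$, and is nonnegative if $m$ is.

The space $BV([0,T];X)$ consists of the everywhere defined functions of finite pointwise variation. The distributional derivative of such a function $u$ is a measure on $(0,T)$, which decomposes as
\begin{equation}\label{eq:dec}
\rd u=\dot u_\ac\,\Ll+\dot u_\sing\,\nu,\qquad\nu:=\|(\rd u)_\sing\|\perp\Ll.
\end{equation}
Here $\Ll$ is the Lebesgue measure and $\nu$ is the variation of the singular part of $\rd u$. Moreover, $u$ is differentiable a.e., with derivative $\dot u_\ac$; see \cite{Mor} for background. The same notation applies to real functions. Weak$^*$ convergence of $X$-valued measures refers to the duality with $C_0((0,T);X^*)$.

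We use two standard compactness results. The first is Helly's theorem: a sequence of maps from $[0,T]$ into a compact metric space, with uniformly bounded variations, has a subsequence converging at every point to a map of bounded variation \cite{BC}. The second is the reflexivity of $L^q(0,T;Y)$ for reflexive $Y$ and $1<q<\infty$ \cite{DU}.

\begin{remark}[Null sets]\label{rem:null}
Let $z$ be a strongly $\lambda$-measurable map from $(0,T)$ into a Banach space, and let $(g_i)_{i\in I}$ be any family of continuous real functions on that space. If $g_i(z)\le0$ holds $\lambda$-a.e.\ for each $i$, then $\sup_ig_i(z)\le0$ holds $\lambda$-a.e. Indeed, outside a null set $z$ takes its values in a separable set $S$, and the union of the relatively open sets $S\cap\{g_i>0\}$ equals the union of countably many of them.
\end{remark}

\subsection{Basic assumptions}
The energy $\cE:[0,T]\times X\to(-\infty,+\infty]$ has domain $[0,T]\times D$ for some $D\subset X$. For $u\in D$, the \emph{Fr\'echet subdifferential} $\partial\cE_t(u)$ is the set of all $\zeta\in X^*$ such that
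\begin{equation}\label{eq:frechet}
\cE_t(v)\ge\cE_t(u)+\scal{\zeta,v-u}+o(\|v-u\|)\qquad\text{as }v\to u.
\end{equation}
For $u\notin D$ it is empty.

\begin{assum}[Energy]\label{ass:E}
\leavevmode
\begin{itemize}
\item[$(\cE_0)$] Each $\cE_t$ is lower semicontinuous, and $\cE\ge C_0$ for some $C_0>0$.
\item[$(\cE_1)$] The sublevels of $\cG(u):=\sup_{t\in[0,T]}\cE_t(u)$ are compact.
\item[$(\cE_2)$] There is $C_1>0$ such that, for each $u\in D$, the map $t\mapsto\cE_t(u)$ is differentiable and $|\partial_t\cE_t(u)|\le C_1\cE_t(u)$.
\item[$(\cE_3)$] Let $t\in[0,T]$ and $\zeta_n\in\partial\cE_t(v_n)$. If $v_n\to v$ in $X$, $\zeta_n\weakto\zeta$ in $X^*$, and $\partial_t\cE_t(v_n)\to r$, $\cE_t(v_n)\to e$ in $\R$, then
\[
\zeta\in\partial\cE_t(v),\qquad r\le\partial_t\cE_t(v),\qquad e=\cE_t(v).
\]
\end{itemize}
\end{assum}

In \cite{RRS} the graph of $\partial\cE$ is also required to be a Borel set, which we shall not need. By $(\cE_2)$ the function $t\mapsto\log\cE_t(u)$ is $C_1$-Lipschitz, so that
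\begin{equation}\label{eq:G}
\cG(u)\le e^{C_1T}\cE_t(u)\qquad\text{for all }(t,u)\in[0,T]\times D.
\end{equation}
Each set $\partial\cE_t(u)$ is convex, by \eqref{eq:frechet}, and closed, by $(\cE_3)$ with $v_n\equiv u$.

\section{\bf Main results}\label{s:main}

The two remaining hypotheses of \cite[Thm.~4.5]{RRS} are as follows.

\begin{assum}[Operators]\label{ass:alpha}
The operators $\alpha_n,\alpha:X\rightrightarrows X^*$ are maximal monotone, with $0\in\alpha_n(0)$ and $0\in\alpha(0)$. There are $c_1,c_2,c_3>0$, $p\ge1$, and $q>1$ such that
\begin{equation}\label{eq:coerc}
\scal{y,x}\ge c_1\|x\|^p+c_2\|y\|_*^q-c_3\qquad\text{for all $n$ and all }(x,y)\in\alpha_n.
\end{equation}
Every $(x,y)\in\alpha$ is the strong limit of a sequence $(x_n,y_n)\in\alpha_n$.
\end{assum}

\begin{assum}[Chain rule]\label{ass:chain}
Let $u\in BV([0,T];X)$ and $E\in BV([0,T])$ satisfy
\begin{equation}\label{eq:chainhyp}
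\sup_{t\in[0,T]}\cE_t(u(t))<\infty,\qquad E(t)=\cE_t(u(t))\quad\text{for a.a. }t\in(0,T).
\end{equation}
Let $\xi\in L^1(0,T;X^*)$ satisfy $\xi(t)\in\partial\cE_t(u(t))$ a.e.\ and $\int_0^Tf_\alpha(\dot u_\ac,-\xi)\dd t<\infty$. Then, for a.a.\ $t\in(0,T)$,
\begin{equation}\label{eq:chain}
\dot E_\ac(t)\ge\scal{\zeta,\dot u_\ac(t)}+\partial_t\cE_t(u(t))\qquad\text{for all }\zeta\in\partial\cE_t(u(t)).
\end{equation}
\end{assum}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:E}, \ref{ass:alpha}, and \ref{ass:chain} hold. Let $u_0^n,u_0\in D$ satisfy $u_0^n\weakto u_0$ and $\cE_0(u_0^n)\to\cE_0(u_0)$. Let $(u_n,\xi_n)\in W^{1,1}(0,T;X)\times L^1(0,T;X^*)$ satisfy
\[
u_n(0)=u_0^n,\qquad\xi_n(t)\in\big({-}\alpha_n(\dot u_n(t))\big)\cap\partial\cE_t(u_n(t))\quad\text{for a.a. }t\in(0,T),
\]
together with the energy identity (between finite terms)
\begin{equation}\label{eq:enid}
\cE_t(u_n(t))+\int_0^tf_{\alpha_n}(\dot u_n,-\xi_n)\dd s=\cE_0(u_0^n)+\int_0^t\partial_t\cE_s(u_n(s))\dd s\qquad\text{for all }t\in[0,T].
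\end{equation}
Then there are $u\in BV([0,T];X)$ with $u(0)=u_0$, $\xi\in L^q(0,T;X^*)$, and $E\in BV([0,T])$ with the following properties.
\begin{enumerate}
\item Along a subsequence, $u_n(t)\to u(t)$ and $\cE_t(u_n(t))\to E(t)$ for all $t\in[0,T]$, $\dot u_n\Ll\to\rd u$ weakly$^*$ as measures, and $\xi_n\weakto\xi$ in $L^q(0,T;X^*)$.
\item $E(t)\ge\cE_t(u(t))$ for all $t\in[0,T]$, with equality for almost all $t$.
\item For all $t\in[0,T]$, with $\nu=\|(\rd u)_\sing\|$,
\begin{equation}\label{eq:enineq}
\cE_t(u(t))+\int_0^tf_\alpha(\dot u_\ac,-\xi)\dd s+\int_{(0,t)}f_\alpha^\infty(\dot u_\sing,0)\dd\nu\le\cE_0(u_0)+\int_0^t\partial_t\cE_s(u(s))\dd s.
\end{equation}
\item For almost all $t\in(0,T)$,
\begin{gather}
\xi(t)\in\big({-}\alpha(\dot u_\ac(t))\big)\cap\partial\cE_t(u(t)),\label{eq:incl}\\
\dot E_\ac(t)+f_\alpha(\dot u_\ac(t),-\xi(t))=\partial_t\cE_t(u(t)).\label{eq:point}
\end{gather}
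\end{enumerate}
\end{theorem}

Jumps at the endpoints of $(0,t)$ in \eqref{eq:enineq} are discussed in Remark~\ref{rem:end}.

\subsection{The chain rule is automatic}
The next result is independent of the rest of the paper, and the proof of Theorem~\ref{thm:main} does not use it. It rests on the usual difference quotient argument (cf.\ \cite[Lemme~3.3]{Bre}), combined with a translation in $L^1$ which makes any continuity of $\partial_t\cE$ unnecessary.

\begin{proposition}\label{prop:chain}
Assume $(\cE_0)$ and $(\cE_2)$. If $u\in BV([0,T];X)$ and $E\in BV([0,T])$ satisfy \eqref{eq:chainhyp}, then \eqref{eq:chain} holds for a.a.\ $t\in(0,T)$. Hence Assumption~\ref{ass:chain} can be omitted from Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The function $(r,s)\mapsto\cE_r(u(s))$ is Borel in $s$ by $(\cE_0)$. It is Lipschitz in $r$, uniformly in $s$, by $(\cE_2)$, \eqref{eq:G}, and \eqref{eq:chainhyp}. In particular it is jointly Borel. For $0<h<T$ put
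\[
g_h(s):=\frac{\cE_s(u(s))-\cE_{s-h}(u(s))}{h}\ \text{ on }(h,T),\qquad g(s):=\partial_t\cE_s(u(s))\ \text{ on }(0,T),
\]
and extend both by zero. By dominated convergence, $g_h\to g$ in $L^1(\R)$ as $h\downarrow0$. Since translations are continuous in $L^1(\R)$, also $g_h(\cdot+h)\to g$ in $L^1(\R)$. Choose $h_k\downarrow0$ such that $g_{h_k}(t+h_k)\to g(t)$ for a.a.\ $t$.

For a.a.\ $t\in(0,T)$, moreover, $u$ and $E$ are differentiable at $t$ with derivatives $\dot u_\ac(t)$ and $\dot E_\ac(t)$, and the identity in \eqref{eq:chainhyp} holds at $t$ and at all points $t+h_k<T$. For such $t$ and any $\zeta\in\partial\cE_t(u(t))$, inequality \eqref{eq:frechet} gives
\begin{align*}
E(t+h_k)-E(t)&=h_k\,g_{h_k}(t+h_k)+\cE_t(u(t+h_k))-\cE_t(u(t))\\
&\ge h_k\,g_{h_k}(t+h_k)+\scal{\zeta,u(t+h_k)-u(t)}+o(h_k).
\end{align*}
Divide by $h_k$ and let $k\to\infty$.
\end{proof}

The proposition does not assert that the energy is absolutely continuous along absolutely continuous curves. Thus \eqref{eq:enid} remains a hypothesis, as it is in \cite{RRS}.

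\section{\bf Proof of Theorem \ref{thm:main}}\label{s:proof}

\paragraph{\bf Outline.}
Step~1 passes to the limit in \eqref{eq:enid} without identifying the terms. Steps~2 and~3 are the two observations of the Introduction. In Step~4 the chain rule turns the resulting pointwise inequalities into equalities. Constants $C$ do not depend on $n$ or $t$, and subsequences are not relabeled.

\medskip\noindent
\textbf{Step 1 - Estimates and compactness.}
Set
\[
E_n(t):=\cE_t(u_n(t)),\qquad P_n(t):=\partial_t\cE_t(u_n(t)),\qquad W_n(t):=\int_0^t\scal{-\xi_n,\dot u_n}\dd s.
\]
By Lemma~\ref{lem:fitz}, $\scal{-\xi_n,\dot u_n}=f_{\alpha_n}(\dot u_n,-\xi_n)\ge0$ a.e. Hence $W_n$ is nondecreasing, and \eqref{eq:enid} reads
\begin{equation}\label{eq:baln}
E_n(t)+W_n(t)=E_n(0)+\int_0^tP_n\dd s.
\end{equation}
As $|P_n|\le C_1E_n$, Gronwall's lemma gives $E_n\le C$, and then $|P_n|+W_n\le C$. By \eqref{eq:G} and $(\cE_1)$, all the curves $u_n$ take their values in one compact set. By \eqref{eq:coerc} and $\|x\|\le1+\|x\|^p$,
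\begin{equation}\label{eq:bound}
\int_0^T\big(\|\dot u_n\|+\|\xi_n\|_*^q\big)\dd t\le C.
\end{equation}
Helly's theorem and reflexivity yield a subsequence such that
\begin{equation}\label{eq:conv}
(u_n(t),W_n(t))\to(u(t),W(t))\ \text{ for all }t,\qquad(\xi_n,P_n)\weakto(\xi,P)\ \text{ in }L^q(0,T;X^*\times\R).
\end{equation}
Here $u\in BV([0,T];X)$ with $u(0)=u_0$, and $W$ is nondecreasing with $W(0)=0$. By \eqref{eq:baln}, for every $t$ the energies $E_n(t)$ converge to
\begin{equation}\label{eq:bal}
E(t):=\cE_0(u_0)+\int_0^tP\dd s-W(t).
\end{equation}
Thus $E\in BV([0,T])$, and $(\cE_0)$ gives $\cE_t(u(t))\le E(t)\le C$ for all $t$. Finally, for $\varphi\in C_c^1((0,T);X^*)$ we have
\[
\int_0^T\scal{\varphi,\dot u_n}\dd t=-\int_0^T\scal{\dot\varphi,u_n}\dd t\ \to\ -\int_0^T\scal{\dot\varphi,u}\dd t=\int_{(0,T)}\scal{\varphi,\rd u}.
\]
By \eqref{eq:bound} and density, $\dot u_n\Ll\to\rd u$ weakly$^*$. This proves (1).

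\medskip\noindent
\textbf{Step 2 - The weak limit is a subgradient.}
Let $L(t)$ be the set of weak limits of subsequences of $(\xi_n(t),P_n(t))$. Fix $t$ such that $\xi_n(t)\in\partial\cE_t(u_n(t))$ for all $n$, the set $L(t)$ is nonempty, and $(\xi(t),P(t))\in\overline{\operatorname{co}}\,L(t)$. By Lemma~\ref{lem:closure}, almost every $t$ has these properties. Since $u_n(t)\to u(t)$ and $E_n(t)\to E(t)$, condition $(\cE_3)$ shows that $E(t)=\cE_t(u(t))$, which completes the proof of (2). It also shows that
\[
L(t)\subset\partial\cE_t(u(t))\times\big({-}\infty,\partial_t\cE_t(u(t))\big].
\]
The set on the right is closed and convex. Therefore
\begin{equation}\label{eq:sub}
\xi(t)\in\partial\cE_t(u(t)),\qquad P(t)\le\partial_t\cE_t(u(t))\qquad\text{for a.a. }t\in(0,T).
\end{equation}

\medskip\noindent
\textbf{Step 3 - Lower bounds for the dissipation.}
Fix $(x,y)\in\alpha$, and take $(x_n,y_n)\in\alpha_n$ converging strongly to it. The absolutely continuous function
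\[
\Phi_n(t):=W_n(t)-\scal{y_n,u_n(t)}+\int_0^t\scal{\xi_n+y_n,x_n}\dd s
\]
has derivative $\scal{-\xi_n-y_n,\dot u_n-x_n}$, which is nonnegative because $\alpha_n$ is monotone. By \eqref{eq:conv}, $\Phi_n$ converges pointwise to the function $\Phi$ in \eqref{eq:Phi}, so $\Phi$ is nondecreasing. With $\mu:=\rd W$ and the decomposition \eqref{eq:dec}, we obtain
\[
\rd\Phi=\mu-\big(\scal{y,\dot u_\ac}+\scal{-\xi-y,x}\big)\,\Ll-\scal{y,\dot u_\sing}\,\nu\ \ge\ 0.
\]
Put $a:=\rd\mu/\rd\Ll$ and $b:=\rd\mu/\rd\nu$. Taking densities with respect to the mutually singular measures $\Ll$ and $\nu$ gives
\[
a\ge\scal{y,\dot u_\ac}+\scal{-\xi-y,x}\quad\Ll\text{-a.e.},\qquad b\ge\scal{y,\dot u_\sing}\quad\nu\text{-a.e.}
\]
Remark~\ref{rem:null}, applied to the maps $(\dot u_\ac,\xi,a)$ and $(\dot u_\sing,b)$, allows us to take the supremum over $(x,y)\in\alpha$. By \eqref{eq:fitz} and \eqref{eq:rec},
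\begin{equation}\label{eq:lower}
a\ge f_\alpha(\dot u_\ac,-\xi)\quad\Ll\text{-a.e.},\qquad b\ge f_\alpha^\infty(\dot u_\sing,0)\quad\nu\text{-a.e.}
\end{equation}

\medskip\noindent
\textbf{Step 4 - Conclusion.}
By \eqref{eq:lower} the function $f_\alpha(\dot u_\ac,-\xi)$ is integrable. The other hypotheses of the chain rule \eqref{eq:chain} were checked in Steps~1 and~2. Using in turn \eqref{eq:repr}, \eqref{eq:lower}, \eqref{eq:bal}, \eqref{eq:sub}, and \eqref{eq:chain}, we find, a.e.\ in $(0,T)$,
\[
\scal{-\xi,\dot u_\ac}\le f_\alpha(\dot u_\ac,-\xi)\le a=P-\dot E_\ac\le\partial_t\cE_t(u)-\dot E_\ac\le\scal{-\xi,\dot u_\ac}.
\]
Hence equality holds throughout. This gives \eqref{eq:point} and $P(t)=\partial_t\cE_t(u(t))$ a.e. By \eqref{eq:repr} it also gives $-\xi\in\alpha(\dot u_\ac)$ a.e., which together with \eqref{eq:sub} is \eqref{eq:incl}. This proves (4).

Finally, $\mu\ge0$ and $\Ll\perp\nu$ imply $\mu\ge a\,\Ll+b\,\nu$. By \eqref{eq:lower}, for all $t\in[0,T]$,
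\begin{equation}\label{eq:W}
W(t)\ge\mu((0,t))\ge\int_0^tf_\alpha(\dot u_\ac,-\xi)\dd s+\int_{(0,t)}f_\alpha^\infty(\dot u_\sing,0)\dd\nu.
\end{equation}
Inserting this bound, the inequality $E(t)\ge\cE_t(u(t))$, and the formula for $P$ into \eqref{eq:bal}, we obtain (3). \qed

\begin{remark}[Jumps at the endpoints]\label{rem:end}
In \cite{RRS} the singular term in \eqref{eq:enineq} is written as an integral from $0$ to $t$, with no convention for atoms at the endpoints. The proof above accounts for all jumps of $u|_{[0,t]}$. Indeed, for $t>0$ the monotonicity of $\Phi$ and \eqref{eq:rec} give
\[
W(0+)\ge f_\alpha^\infty(u(0+)-u(0),0),\qquad W(t)-W(t-)\ge f_\alpha^\infty(u(t)-u(t-),0).
\]
The two left-hand sides add up to $W(t)-\mu((0,t))$, which was discarded in \eqref{eq:W}. So both right-hand sides may be added to the left of \eqref{eq:enineq}.

The jump from $u(t)$ to $u(t+)$ cannot be counted at time $t$. To see this, take $X=\R$, $T=2$, $\alpha=\partial|\cdot|$, $\alpha_n(v)=\alpha(v)+v/n$, and $\cE_t(u)=u^4/4-u^2/2-tu+10$. The hypotheses hold with $p=1$ and $q=2$. Let $u_n=0$ on $[0,1]$, and let $\dot u_n=n(t-1+u_n-u_n^3)$ on $[1,2]$. On the latter interval $\ddot u_n=n$ at each zero of $\dot u_n$, so $\dot u_n>0$ for $t>1$ and $u_n$ solves \eqref{eq:dne}. Moreover, $u_n(t)\ge\min\{1,n(t-1)^2/2\}$ for $t\ge1$. Hence $u=0$ on $[0,1]$ and $u(1+)\ge1$. At $t=1$ both sides of \eqref{eq:enineq} equal $10$, while the atom of $\nu$ at $1$ would add $u(1+)f_\alpha^\infty(1,0)\ge f_\alpha(1,0)\ge1$ to the left.
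\end{remark}

\appendix
\section{\bf A closure lemma}\label{s:app}

\begin{lemma}\label{lem:closure}
Let $Y$ be a reflexive Banach space, $1<q<\infty$, and $z_n\weakto z$ in $L^q(0,T;Y)$. Let $L(t)$ be the set of weak limits of subsequences of $(z_n(t))$. Then, for almost all $t$, the set $L(t)$ is nonempty and $z(t)$ belongs to its closed convex hull $\overline{\operatorname{co}}\,L(t)$.
\end{lemma}

\begin{proof}
By Mazur's lemma there are finite convex combinations $w_k=\sum_{n\ge k}\theta_{k,n}z_n$ with $\|w_k-z\|_{L^q}\le2^{-k}$, so that $w_k\to z$ a.e. By Fatou's lemma, the function $M:=\liminf_k\sum_{n\ge k}\theta_{k,n}\|z_n\|^q$ is integrable. Fix $t$ with $w_k(t)\to z(t)$ and $M(t)<\infty$.

Suppose that the assertion fails at $t$. Then there are $\ell\in Y^*$ and $c\in\R$ such that $\ell<c$ on $L(t)$ and $\ell(z(t))>c$. This follows from the Hahn--Banach theorem if $L(t)\ne\emptyset$; otherwise take $\ell=0$ and $c=-1$. We claim that, for each $\eps>0$,
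\begin{equation}\label{eq:penal}
\ell(z_n(t))\le c+\eps\|z_n(t)\|^q\qquad\text{for all sufficiently large }n.
\end{equation}
Indeed, a subsequence violating this inequality is bounded, because $q>1$. A further subsequence then converges weakly to a point of $L(t)$ at which $\ell\ge c$, and this is impossible.

Averaging \eqref{eq:penal} with the weights $\theta_{k,n}$ and taking the lower limit as $k\to\infty$, we get $\ell(z(t))\le c+\eps M(t)$. For small $\eps$ this contradicts $\ell(z(t))>c$.
\end{proof}

\end{document}
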